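\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Uniform bounds in algebraic regularizations]
{Uniform bounds for limit cycles in algebraic regularizations of piecewise polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Sotomayor--Teixeira regularizations of planar piecewise polynomial vector fields with a straight switching line. When the transition function is algebraic, we bound the number of limit cycles in the whole plane in terms of the degree of the vector fields and the degree of that function only. The bound is uniform in the coefficients and in the width of the regularization, and the function may have corners and need not be monotone. We prove that every such system has no more limit cycles than some polynomial vector field of an explicitly given degree. Finiteness then follows from the recent uniform boundedness theorem for polynomial vector fields. For piecewise linear systems this covers all limit cycles at once, including those born from two-folds and from sliding cycles whose slow divergence integral vanishes identically. In the opposite direction, every regularization function produces five limit cycles from some piecewise linear system.
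\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

In its second part, Hilbert's 16th problem \cite{Hil} asks for the largest number $H(n)$ of limit cycles of a planar polynomial vector field of degree at most $n$. A manuscript released by OpenAI in 2026 \cite{OAI} proves that $H(n)$ is finite for every $n$, without giving a value. Gulkanov \cite{Gul} has derived from it a uniform bound for generic families of smooth vector fields on the sphere with a compact space of parameters.

The same question has been studied for \textit{piecewise linear} (PWL) vector fields with two zones separated by a straight line. Continuous ones have at most one limit cycle \cite{FPRT}. Discontinuous ones can have three crossing limit cycles \cite{LP}. The upper bound eight was obtained in \cite{CFSN}, and a recent preprint of Xu and Yu \cite{XY} lowers it to three.

Much less is known once the discontinuity is smoothed out by a transition function $\phi$, following Sotomayor and Teixeira \cite{ST}. Huzak and Kristiansen \cite{HK23} found a system with one quadratic and one linear piece whose regularizations have arbitrarily many limit cycles when $\phi$ is allowed to vary. Huzak and Perez \cite{HP} did the same for PWL systems with non-monotone $\phi$. Nonlinear regularizations are studied in \cite{DMHP}.

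The known upper bounds concern particular limit periodic sets. The closest work to ours is that of Huzak, Kristiansen, Perez and da Silva \cite{HKPS}, which extends \cite{HK24,HHPY}. They show that a compact family of sliding cycles through a PWL two-fold of type $VV_1$ or $VI_3$ produces at most two limit cycles, unless its slow divergence integral is identically zero. That degenerate case is left open there, and so are the cycles born from the two-fold itself. The papers \cite{HK24,HKPS} ask whether the total number of limit cycles of regularized PWL systems is uniformly bounded.

In view of \cite{HK23}, the complexity of $\phi$ has to enter such a bound alongside the degree of the vector fields. We therefore address the following problem.

\smallskip
\noindent\textbf{Problem.} \textit{Fix $n$ and $\phi$. Is the number of limit cycles of the regularization bounded, uniformly over all piecewise polynomial vector fields of degree $n$ and over all widths of the regularization?}
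\smallskip

Neither \cite{OAI} nor \cite{Gul} applies as stated. The regularized vector field is not polynomial, and the family is neither generic nor compact.

Our main result, Theorem \ref{thm-B}, gives a positive answer for every $n$ and every \textit{algebraic} $\phi$. This class contains the piecewise polynomial transition functions, the algebraic sigmoids and the Hill functions with rational exponent at least one. If $\phi$ is smooth and algebraic of degree $d$, the maximal number $H(n,\phi)$ of limit cycles satisfies
\[
H(n)\le H(n,\phi)\le H\bigl((n+2)d^3\bigr).
\]
Thus the regularized problem coincides with Hilbert's original one up to a linear change of the degree. This follows from Theorem \ref{thm-A}, which treats all vector fields that are polynomial in one variable and algebraic in the other. Theorem \ref{thm-C} records the consequence for cyclicity in the setting of \cite{HKPS}. Theorem \ref{thm-D} gives lower bounds for PWL systems.

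The proof does not analyze individual limit periodic sets. We place the whole phase plane inside a thin neighborhood of the graph of $\phi$, and use a magnified equation of that graph as the coordinate $x$. In this way the regularized system appears as a limit of polynomial systems of fixed degree.

Three ingredients are borrowed. The magnification is the family chart of a cylindrical blow-up, as in \cite{HK23,HKPS}, used here in the reverse direction. The removal of singular points from the graph is an effective one-variable form of the Artin--Mazur description of Nash functions \cite{AM,BCR}. Multiple limit cycles are handled with Duff's rotated vector fields \cite{Duff}, which serve the same purpose in \cite{OAI}.

The result has three limitations. The comparison with $H$ is proved here in full, but finiteness relies on the preprint \cite{OAI}. No numerical upper bound is obtained. Finally, the Problem remains open for transcendental functions such as $\tanh$ and $\arctan$; see Section \ref{sec-trans}.

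Section \ref{sec-back} contains the definitions, and the main results are stated in Section \ref{sec-main}. Section \ref{sec-pers} deals with the persistence of limit cycles. Theorems \ref{thm-A}--\ref{thm-C} are proved in Section \ref{sec-elim}, and Theorem \ref{thm-D} in Section \ref{sec-lower}.

\section{Background on piecewise polynomial vector fields and regularizations}\label{sec-back}

\subsection{Piecewise polynomial vector fields and their regularizations}

A \textit{piecewise polynomial vector field of degree at most $n$} is a pair $Z=(Z^+,Z^-)$ of real polynomial vector fields of degree at most $n$, with $Z^\pm$ acting on $\{\pm y>0\}$. The case $n=1$ is the PWL case. We call any locally Lipschitz function $\phi:\R\to\R$ a \textit{transition function}. For $\varepsilon>0$, the \textit{regularization} of $Z$ is
\begin{equation}\label{eq-reg}
Z^\phi_\varepsilon(x,y)=\phi\Bigl(\frac{y}{\varepsilon^2}\Bigr)Z^+(x,y)+\Bigl(1-\phi\Bigl(\frac{y}{\varepsilon^2}\Bigr)\Bigr)Z^-(x,y).
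\end{equation}
As in \cite{HK23,HKPS}, the name \textit{regularization function} is reserved for a $C^\infty$-smooth $\phi$ with the following properties.

\begin{assumption}\label{as-1}
We have $\phi(-\infty)=0$, $\phi(+\infty)=1$, and $\phi'>0$ on $\R$.
\end{assumption}

\begin{assumption}\label{as-2}
The functions $t\mapsto\phi(\pm1/t)$, $t>0$, extend smoothly to $t=0$.
\end{assumption}

Our upper bounds use neither assumption.

\subsection{Algebraic functions}

\begin{definition}
A continuous function $\psi:\R\to\R$ is \textit{algebraic of degree at most $d$} if there is a nonzero polynomial $P\in\R[s,w]$, of total degree at most $d$, such that $P(s,\psi(s))=0$ for all $s\in\R$.
\end{definition}

Such a function may pass from one branch of $\{P=0\}$ to another. For instance, let $\phi$ be equal to $0$ for $s\le-1$, to a nonconstant polynomial $p(s)$ on $[-1,1]$, and to $1$ for $s\ge1$, with $p(-1)=0$ and $p(1)=1$. Then $\phi$ is algebraic, with $P=w(w-1)(w-p(s))$.

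The functions
\begin{equation}\label{eq-sigmoid}
\phi(s)=\frac12+\frac{s}{2(1+s^{2j})^{1/(2j)}},\qquad j\ge1,
\end{equation}
are algebraic regularization functions of degree at most $4j$. For $j=1$ the substitution $s=(t-t^{-1})/2$ makes \eqref{eq-reg} a rational vector field, so \cite{OAI} applies at once. For $j\ge2$ the graph lies on a curve birational to the Fermat curve of degree $2j$, and it has no rational parametrization.

An algebraic function of class $C^\infty$ is real analytic; see \cite[Section 8.1]{BCR}. Indeed, at each point it has a convergent Puiseux expansion on either side, and smoothness forces both expansions to be its Taylor series.

\subsection{Limit cycles and Hilbert numbers}

A \textit{limit cycle} is an isolated periodic orbit, counted without multiplicity. We write $H(n)$ for the supremum of the number of limit cycles of planar polynomial vector fields of degree at most $n$. We write $H(n,\phi)$ for the supremum of the number of limit cycles of \eqref{eq-reg} in $\R^2$, taken over all $Z$ of degree at most $n$ and all $\varepsilon>0$. Rescaling $y$ shows that the supremum is unchanged if $\varepsilon$ is held at any one value.

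\begin{theorem}[Theorem 1.1 of \cite{OAI}]\label{thm-oai}
For every $n\ge1$, the number $H(n)$ is finite.
\end{theorem}

\section{Statement of the Main Results}\label{sec-main}

We begin with the systems
\begin{equation}\label{eq-gen}
\begin{aligned}
\dot x&=A\bigl(x,y,\psi_1(y),\dots,\psi_k(y)\bigr),\\
\dot y&=B\bigl(x,y,\psi_1(y),\dots,\psi_k(y)\bigr),
\end{aligned}
\end{equation}
where $A$ and $B$ are real polynomials in $k+2$ variables.

\begin{mtheorem}\label{thm-A}
Suppose that $A$ and $B$ have total degree at most $m$, and that $\psi_1,\dots,\psi_k$ are locally Lipschitz and algebraic of degree at most $d$.
\begin{itemize}
\item[(1)] If all $\psi_j$ are $C^\infty$-smooth, then \eqref{eq-gen} has at most $H\bigl((m+1)d^{3k}\bigr)$ limit cycles.
\item[(2)] In general, \eqref{eq-gen} has at most $H\bigl((m+1)(4d)^{3kd^2}\bigr)$ limit cycles.
\end{itemize}
\end{mtheorem}

Besides \eqref{eq-reg}, the form \eqref{eq-gen} includes nonlinear regularizations that are polynomial in $\phi$. It also includes systems with several parallel switching lines, each with its own transition function and its own width.

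\begin{mtheorem}\label{thm-B}
Let $\phi$ be a transition function that is algebraic of degree at most $d$. Then, for every $n\ge1$,
\[
H(n)\le H(n,\phi)\le H\bigl((n+2)(4d)^{3d^2}\bigr)<\infty .
\]
If $\phi$ is $C^\infty$-smooth, and in particular if it is a regularization function, then $H(n,\phi)\le H\bigl((n+2)d^3\bigr)$.
\end{mtheorem}

For the next statement, let $Z_\lambda$ be any family of PWL vector fields. The \textit{cyclicity} of a compact set $\Gamma\subset\R^2$ is the least $N$ with the following property: for all small $\lambda$ and $\varepsilon>0$, the regularization of $Z_\lambda$ has at most $N$ limit cycles in some fixed neighborhood of $\Gamma$.

\begin{mtheorem}\label{thm-C}
Let $\phi$ be a regularization function that is algebraic of degree at most $d$. Then every compact set has cyclicity at most $H(3d^3)<\infty$. This applies in particular to two-folds of any type, and to families of sliding cycles whose slow divergence integral vanishes identically.
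\end{mtheorem}

We turn to lower bounds. Let $\mathcal C$ be the space of cubic systems
\begin{equation}\label{eq-cubic}
\dot x=a(y)x+b(y),\qquad \dot y=c(y)x+e(y),
\end{equation}
where $a,c$ are polynomials of degree at most $1$ and $b,e$ are polynomials of degree at most $3$.

\begin{mtheorem}\label{thm-D}
The following statements hold.
\begin{itemize}
\item[(1)] Let $\phi$ be any regularization function, algebraic or not. If a system in $\mathcal C$ has $N$ limit cycles, then the regularization of some PWL vector field has $N$ hyperbolic limit cycles. In particular, $H(1,\phi)\ge5$.
\item[(2)] Suppose that a Li\'enard system $\dot x=-y$, $\dot y=x-F(y)$, with $F$ a polynomial of degree $\ell\ge2$, has $N$ limit cycles. Then $H(1,\phi)\ge N$ for some regularization function $\phi$ that is algebraic of degree at most $4\ell+4$.
\end{itemize}
\end{mtheorem}

By \cite{DMH} one can take $N=\ell-2$ in (2) for every $\ell\ge6$. Hence the dependence on $d$ in Theorem \ref{thm-B} cannot be removed, even for $n=1$.

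Up to a linear change of coordinates, $\mathcal C$ contains every quadratic system whose two quadratic parts have a common real linear factor. By (1), a numerical upper bound on $H(1,\phi)$ for a single regularization function would therefore bound the number of limit cycles of all these quadratic systems.

\section{Persistence of limit cycles}\label{sec-pers}

A multiple limit cycle can disappear under perturbation, so we first rotate the vector field. For $V=(V_1,V_2)$ and $\alpha\in\R$, put
\[
V^\perp=(-V_2,V_1),\qquad V_\alpha=V+\alpha V^\perp .
\]
The components of $V_\alpha$ are linear combinations of those of $V$. Hence rotation preserves each of the forms \eqref{eq-reg}, \eqref{eq-gen} and \eqref{eq-cubic}, together with the bounds on the degrees.

\begin{lemma}\label{lem-pers}
Let $V$ be a locally Lipschitz vector field on $\R^2$ with at least $N$ limit cycles.
\begin{itemize}
\item[(1)] There exist $\alpha\in\R$, $\eta>0$ and a compact set $K$ with the following property. Every real analytic vector field $W$, defined near $K$ and satisfying $\sup_K|W-V_\alpha|<\eta$, has at least $N$ limit cycles in $K$.
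\item[(2)] If $V$ is real analytic, then $V_\alpha$ has at least $N$ hyperbolic limit cycles for some $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_N$ be limit cycles of $V$. Take pairwise disjoint compact neighborhoods $K_i$ of them, and put $K=\bigcup_iK_i$. Through a point $p_i\in\gamma_i$ draw a short segment transverse to $V$, with a coordinate $r$ vanishing at $p_i$. Recall that a periodic orbit meets a transverse segment at most once.

Choose $r_i>0$ so small that the orbits starting in $[-r_i,r_i]$ return to the segment within the interior of $K_i$. Let $\Delta_i(r)$ be the displacement, that is, the return map minus the identity. Since $\gamma_i$ is isolated, we may assume that $\Delta_i(\pm r_i)\ne0$.

Suppose that a locally Lipschitz vector field is uniformly close to $V$ on $K$. By Gronwall's inequality and transversality, its displacement is also defined on $[-r_i,r_i]$ and is uniformly close to $\Delta_i$. Denote by $\Delta_i(r,\alpha)$ the displacement of $V_\alpha$. For small $\alpha$, the numbers $\Delta_i(\pm r_i,\alpha)$ have the same signs as $\Delta_i(\pm r_i)$.

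For $\alpha\ne0$, the field $V_\alpha$ is transverse to $\gamma_i$ at every point. It points to one and the same side of $\gamma_i$, and this side changes with the sign of $\alpha$. Its orbit through $p_i$ enters that side and cannot meet $\gamma_i$ again. Consequently, $\Delta_i(0,\alpha)$ and $\Delta_i(0,-\alpha)$ are nonzero and have opposite signs.

Let $\nu_i(\alpha)$ be the number of sign changes in the triple
\[
\Delta_i(-r_i,\alpha),\qquad \Delta_i(0,\alpha),\qquad \Delta_i(r_i,\alpha).
\]
If the outer signs differ, then $\nu_i(\alpha)=\nu_i(-\alpha)=1$. If they agree, one of these two numbers is $2$ and the other is $0$. In both cases their sum is $2$. Thus $\sum_i\nu_i(\alpha)\ge N$ for a suitable sign of $\alpha$. Fix such a small $\alpha$.

If $\eta$ is small, the displacements of $W$ have the same signs as those of $V_\alpha$ at the $3N$ points considered. They are analytic and not identically zero, so they have at least $N$ isolated zeros in total. These zeros give distinct limit cycles in $K$, which proves (1).

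Now let $V$ be analytic, and let $\gamma_i(t)$ have period $\tau_i$ and start at $p_i$. By the variational equation, $\partial_\alpha\Delta_i(0,0)$ is a nonzero multiple of
\[
\int_0^{\tau_i}|V(\gamma_i(t))|^2\exp\Bigl(-\int_0^t\operatorname{div}V(\gamma_i(u))\,du\Bigr)dt>0 .
\]
Near $(0,0)$ the zeros of $\Delta_i$ therefore form an analytic graph $\alpha=g_i(r)$, with $g_i(0)=0$ and $g_i\not\equiv0$. For small $\alpha\ne0$, the small solutions of $g_i(r)=\alpha$ are simple, so they give hyperbolic limit cycles. The equations $g_i(r)=\alpha$ and $g_i(r)=-\alpha$ have two small solutions between them. Summing over $i$ and choosing the sign of $\alpha$ proves (2).
\end{proof}

\section{Reduction to polynomial vector fields}\label{sec-elim}

We use the following fact twice. Let $P\in\R[y,w]$ have total degree at most $d$ and positive degree in $w$, and suppose that it has no multiple factor. Then the resultant of $P$ and $P_w$ with respect to $w$ is a nonzero polynomial $R(y)$, and
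\begin{equation}\label{eq-res}
\deg R\le d(d-1),\qquad R=U_1P+U_2P_w\quad\text{for some }U_1,U_2\in\R[y,w].
\end{equation}

\subsection{Algebraic functions as simple roots}

The graph of an analytic algebraic function may pass through singular points of its curve. For example, this happens for \eqref{eq-sigmoid} at $s=0$. The next lemma removes these points at a controlled cost in degree.

\begin{lemma}\label{lem-simple}
Let $\psi:\R\to\R$ be real analytic and algebraic of degree at most $d$. There exist a real analytic function $\chi:\R\to\R$ and polynomials $S,T\in\R[y]$ and $Q\in\R[y,v]$ such that, for all $y\in\R$,
\[
\psi(y)=T(y)+S(y)\chi(y),\qquad Q(y,\chi(y))=0,\qquad Q_v(y,\chi(y))\ne0 .
\]
Moreover, $T(y)+S(y)v$ has total degree at most $d^2$, and $Q$ has total degree at most $d^3$.
\end{lemma}

\begin{proof}
Let $P$ be a nonzero polynomial of least total degree vanishing on the graph of $\psi$. It depends on $w$. It is irreducible, because a product of two nonzero analytic functions on $\R$ is nonzero.

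Put $J(y)=P_w(y,\psi(y))$. By \eqref{eq-res}, $R(y)=U_2(y,\psi(y))J(y)$. Hence $J$ has $\mu\le d(d-1)$ real zeros, counted with multiplicity. Let $S$ be the monic polynomial of degree $\mu$ having these zeros. Then $J/S$ is analytic and vanishes nowhere on $\R$.

Let $T$ be the Hermite interpolation polynomial of $\psi$ at the zeros of $S$, so that $\deg T<\mu$. If $\mu=0$, take $T=0$. Then $\chi=(\psi-T)/S$ is analytic on $\R$.

Since $T+Sv=\psi+S(v-\chi)$, Taylor's formula gives
\begin{equation}\label{eq-taylor}
P(y,T+Sv)=S^2\Bigl(\frac JS\,(v-\chi)+\sum_{j\ge2}\frac{\partial_w^jP(y,\psi)}{j!}\,S^{j-2}(v-\chi)^j\Bigr).
\end{equation}
Regard the left-hand side as a polynomial in $v$. Each of its coefficients is a polynomial in $y$, and by \eqref{eq-taylor} it is $S^2$ times an analytic function on $\R$. All roots of $S$ are real, so each coefficient is divisible by $S^2$ in $\R[y]$. Thus
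\[
Q(y,v)=\frac{P(y,T+Sv)}{S^2}
\]
is a polynomial. By \eqref{eq-taylor}, $Q(y,\chi)=0$ and $Q_v(y,\chi)=J/S\ne0$.

Finally, $T+Sv$ has total degree $\mu+1\le d^2$, and $\deg Q\le d(\mu+1)\le d^3$.
\end{proof}

\subsection{Elimination of one algebraic function}

Denote by $\mathcal A(m,k,d)$ the set of systems \eqref{eq-gen} in which $A,B$ have total degree at most $m$, and $\psi_1,\dots,\psi_k$ are real analytic and algebraic of degree at most $d$. Thus $\mathcal A(m,0,d)$ consists of the polynomial systems of degree at most $m$.

\begin{proposition}\label{prop-elim}
Let $k\ge1$. If a system in $\mathcal A(m,k,d)$ has at least $N$ limit cycles, then so does some system in $\mathcal A\bigl((m+1)d^3-1,\,k-1,\,d\bigr)$.
\end{proposition}

\begin{proof}
Let $V$ be the given vector field, and take $\alpha,\eta,K$ from Lemma \ref{lem-pers}(1). Write $V_\alpha$ in the form \eqref{eq-gen}, with polynomials $A,B$ of degree at most $m$. Apply Lemma \ref{lem-simple} to $\psi_k$, and set
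\[
\widetilde A(x,y,v)=A\bigl(x,y,\psi_1(y),\dots,\psi_{k-1}(y),T(y)+S(y)v\bigr).
\]
Define $\widetilde B$ from $B$ in the same way. Then $V_\alpha(x,y)=(\widetilde A,\widetilde B)(x,y,\chi(y))$.

For $\delta>0$, consider the following system in the $(v,y)$-plane:
\begin{equation}\label{eq-tube}
\begin{aligned}
\dot v&=\delta\,\widetilde A\bigl(Q/\delta,y,v\bigr)-Q_y\,\widetilde B\bigl(Q/\delta,y,v\bigr),\\
\dot y&=Q_v\,\widetilde B\bigl(Q/\delta,y,v\bigr).
\end{aligned}
\end{equation}
Here $Q$, $Q_y$ and $Q_v$ are evaluated at $(y,v)$. The right-hand sides are polynomials in $v,y,\psi_1(y),\dots,\psi_{k-1}(y)$. Each argument substituted into $A$ or $B$ has degree at most $d^3$ in these variables, and $Q_y,Q_v$ have degree at most $d^3-1$. Therefore \eqref{eq-tube} belongs to $\mathcal A\bigl((m+1)d^3-1,k-1,d\bigr)$, with $v$ in the role of $x$.

Choose $M$ such that $K$ lies in the open square $\Omega=(-M,M)^2$. We have $Q_v\ne0$ on the graph of $\chi$. By the implicit function theorem and compactness, there are $u_0>0$ and an analytic function $\omega(u,y)$, defined for $|u|<u_0$ and $|y|\le M$, such that
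\[
Q\bigl(y,\omega(u,y)\bigr)=u,\qquad \omega(0,y)=\chi(y),\qquad Q_v\bigl(y,\omega(u,y)\bigr)\ne0 .
\]
For $\delta<u_0/M$, the map
\[
\Theta_\delta(x,y)=\bigl(\omega(\delta x,y),\,y\bigr)
\]
is an analytic diffeomorphism of $\Omega$ onto an open subset of the $(v,y)$-plane. Its inverse is given by $x=Q(y,v)/\delta$. Along \eqref{eq-tube},
\[
\dot x=\frac{Q_y\dot y+Q_v\dot v}{\delta}
=\frac{Q_yQ_v\widetilde B+\delta Q_v\widetilde A-Q_vQ_y\widetilde B}{\delta}=Q_v\widetilde A .
\]
Thus the pullback of \eqref{eq-tube} under $\Theta_\delta$ is the nonvanishing function $Q_v$ times the analytic vector field
\[
W_\delta(x,y)=(\widetilde A,\widetilde B)\bigl(x,y,\omega(\delta x,y)\bigr).
\]

As $\delta\to0$, $W_\delta$ tends to $V_\alpha$ uniformly on $K$. By Lemma \ref{lem-pers}(1), $W_\delta$ has at least $N$ limit cycles in $\Omega$ when $\delta$ is small. Since $\Theta_\delta(\Omega)$ is open, their images are limit cycles of \eqref{eq-tube}.
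\end{proof}

\subsection{Smoothing of corners}

\begin{lemma}\label{lem-corner}
Let $\psi$ be algebraic of degree at most $d$. Then $\psi$ is a locally uniform limit of functions of the form
\[
C+\theta_1+\dots+\theta_q,\qquad q\le d^2,
\]
where $C$ is a constant and each $\theta_i:\R\to\R$ is real analytic and algebraic of degree at most $4d$.
\end{lemma}

\begin{proof}
Let $P$ be a nonzero polynomial of degree at most $d$ vanishing on the graph of $\psi$. We may delete repeated factors. By continuity of $\psi$, we may also delete factors that depend on $y$ alone.

Let $y_1<\dots<y_{q-1}$ be the real zeros of the resultant $R$ in \eqref{eq-res}. They cut $\R$ into $q\le d(d-1)+1\le d^2$ open intervals $I_1,\dots,I_q$. On each of them $P_w(y,\psi(y))\ne0$, so $\psi$ is analytic there. Let $\kappa_i(y)$ be the point of $\overline{I_i}$ nearest to $y$. Evaluation on each interval shows that
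\begin{equation}\label{eq-sum}
\psi(y)=\sum_{i=1}^q\psi(\kappa_i(y))-\sum_{i=1}^{q-1}\psi(y_i).
\end{equation}

Fix $I_i=(a,b)$. For $\delta>0$ put
\[
f_\delta(z)=z+\frac{\delta}{a-z}+\frac{\delta}{b-z},\qquad z\in(a,b),
\]
omitting any fraction whose endpoint is infinite. Then $f_\delta'\ge1$, and $f_\delta$ maps $(a,b)$ onto $\R$. Its inverse $\kappa_{i,\delta}:\R\to(a,b)$ is analytic and $1$-Lipschitz. It converges to $\kappa_i$ pointwise as $\delta\to0$, and hence locally uniformly. Therefore $\theta_i=\psi\circ\kappa_{i,\delta}$ is analytic on $\R$ and converges locally uniformly to $\psi\circ\kappa_i$.

Write $f_\delta=G_1/G_2$ with coprime polynomials $G_1,G_2$ of degree at most $3$. The resultant with respect to $z$ of
\[
P(z,w)\qquad\text{and}\qquad G_1(z)-yG_2(z)
\]
vanishes on the graph of $\theta_i$. It is not the zero polynomial, since the second polynomial is irreducible and involves $y$, while the first does not involve $y$. Its degree is at most $3d$ in $w$ and at most $d$ in $y$. Thus $\theta_i$ is algebraic of degree at most $4d$, and \eqref{eq-sum} completes the proof.
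\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

Suppose that \eqref{eq-gen} has at least $N$ limit cycles.

In case (1) the functions $\psi_j$ are analytic, so the system lies in $\mathcal A(m,k,d)$. Each application of Proposition \ref{prop-elim} lowers $k$ by one and multiplies $m+1$ by $d^3$. After $k$ applications we obtain a polynomial system of degree less than $(m+1)d^{3k}$ with at least $N$ limit cycles. Hence $N\le H\bigl((m+1)d^{3k}\bigr)$.

In case (2), let $V$ be the vector field \eqref{eq-gen}, and take $\alpha,\eta,K$ from Lemma \ref{lem-pers}(1). In $V_\alpha$, replace each $\psi_j$ by an approximation from Lemma \ref{lem-corner}. If the approximations are good enough, the resulting analytic vector field is within $\eta$ of $V_\alpha$ on $K$. It then has at least $N$ limit cycles.

Substituting a sum for a variable does not raise the total degree of a polynomial. The new system therefore lies in $\mathcal A(m,k',4d)$ for some $k'\le kd^2$, and case (1) applies to it. \qed

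\subsection{Proof of Theorems \ref{thm-B} and \ref{thm-C}}

For every $\varepsilon>0$, the function $\psi_1(y)=\phi(y/\varepsilon^2)$ is algebraic of degree at most $d$. Thus \eqref{eq-reg} has the form \eqref{eq-gen} with $k=1$ and $m=n+1$. Theorem \ref{thm-A} gives both upper bounds in Theorem \ref{thm-B}, and they are finite by Theorem \ref{thm-oai}. Taking $Z^+=Z^-$ gives $H(n)\le H(n,\phi)$.

For $n=1$ and smooth $\phi$ we obtain $H(1,\phi)\le H(3d^3)$. This bound holds in the whole plane and for all $\lambda$ and $\varepsilon$, which proves Theorem \ref{thm-C}. \qed

\section{Lower bounds for piecewise linear vector fields}\label{sec-lower}

Let $U_0$ and $U_1$ be affine vector fields, let $\rho>0$ and let $s_0\in\R$. After a translation of $y$, the vector field
\begin{equation}\label{eq-form}
U_0(x,y)+\phi(s_0+\rho y)\,U_1(x,y)
\end{equation}
is the regularization \eqref{eq-reg} of the PWL vector field $Z=(U_0+U_1,U_0)$, with $\varepsilon^2=1/\rho$. It therefore suffices to construct vector fields of the form \eqref{eq-form}.

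\subsection{Proof of Theorem \ref{thm-D}(1)}

By Lemma \ref{lem-pers}(2), we may assume that \eqref{eq-cubic} has $N$ hyperbolic limit cycles.

The Wronskian of the four functions $1$, $s$, $\phi(s)$, $s\phi(s)$ equals
\[
3(\phi'')^2-2\phi'\phi'''.
\]
If it vanished identically, $\phi$ would have zero Schwarzian derivative. It would then be a nonconstant M\"obius function without real poles, hence affine, contrary to Assumption \ref{as-1}. Choose $s_0$ at which the Wronskian is nonzero. The span of the four functions then contains elements $E_0,\dots,E_3$ with
\[
E_j(s_0+t)=t^j+O(t^4).
\]
As $\rho\to0$, the functions
\[
\rho^{-j}E_j(s_0+\rho y)\qquad\text{and}\qquad\frac{\phi(s_0+\rho y)-\phi(s_0)}{\rho\,\phi'(s_0)}
\]
converge to $y^j$ and to $y$, respectively, in the $C^1$ sense on compact sets.

In \eqref{eq-cubic}, replace each monomial $y^j$ of $b$ and $e$ by the first expression. Replace $y$ in $a$ and $c$ by the second one. The resulting vector field has the form \eqref{eq-form}, and it converges to \eqref{eq-cubic} in the $C^1$ sense on compact sets. For small $\rho$ it therefore has $N$ hyperbolic limit cycles.

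Dumortier and Li \cite{DL} found equations $\ddot y+f(y)\dot y+g(y)=0$, with $f$ quadratic and $g$ cubic, that have five limit cycles. Such an equation is equivalent to $\dot x=-g(y)$, $\dot y=x-\int_0^yf$, which belongs to $\mathcal C$. Hence $H(1,\phi)\ge5$. \qed

\subsection{Proof of Theorem \ref{thm-D}(2)}

Let $V=(-y,\,x-F(y))$, and take $\alpha,\eta,K$ from Lemma \ref{lem-pers}(1). For $M>0$ and $0<\rho<1$, define
\[
G(y)=\frac{F(y)}{(1+y^2/M^2)^{\ell}},\qquad
\phi(s)=\frac12+\frac{s}{2\sqrt{1+s^2}}+\rho^2\,G(s/\rho).
\]
The function $G$ is rational, has no real poles, and is $O(|y|^{-\ell})$ at infinity. Since $\ell\ge2$, there is a constant $C_M$ with $|G'(y)|\le C_M(1+|y|)^{-3}$. Consequently,
\[
\phi'(s)\ge\Bigl(\frac12-C_M\rho\Bigr)(1+|s|)^{-3}>0
\]
when $\rho$ is small. The limits of $\phi$ at $-\infty$ and $+\infty$ are $0$ and $1$, and $\phi(\pm1/t)$ extends analytically to $t=0$. Thus $\phi$ satisfies Assumptions \ref{as-1} and \ref{as-2}.

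Write $\rho^2G(s/\rho)=p(s)/q(s)$, with $\deg p\le\ell$ and $\deg q=2\ell$. The graph of $\phi$ lies on the curve
\[
(1+s^2)\bigl(q(s)(2w-1)-2p(s)\bigr)^2=s^2q(s)^2,
\]
which has degree $4\ell+4$.

Now consider the analytic vector field
\[
W=\Bigl(-y,\ x-\rho^{-2}\Bigl(\phi(\rho y)-\frac12-\frac{\rho y}{2}\Bigr)\Bigr).
\]
On $K$ it equals $(-y,\,x-G(y))+O(\rho)$, and $G\to F$ locally uniformly as $M\to\infty$. Choose first $M$ large and then $\rho$ small. Then $W+\alpha W^\perp$ is within $\eta$ of $V_\alpha$ on $K$, so it has at least $N$ limit cycles. It has the form \eqref{eq-form} with $s_0=0$. \qed

\section{Transcendental regularization functions}\label{sec-trans}

The approximation argument of Section \ref{sec-elim} cannot be pushed beyond algebraic functions. A locally uniform limit of algebraic functions of degree at most $d$ is again algebraic of degree at most $d$. To see this, normalize the defining polynomials and pass to a convergent subsequence.

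One transcendental case is immediate. Suppose that $\phi(s)=1/(1+e^{-s})$ and that $Z^\pm$ do not depend on $y$. In the coordinates $x$ and $w=\phi(y/\varepsilon^2)$, system \eqref{eq-reg} is polynomial of degree at most $n+3$, so it has at most $H(n+3)$ limit cycles.

When both $y$ and $\phi(y/\varepsilon^2)$ occur in the system, we do not know whether $H(1,\phi)$ is finite for this logistic function, or for $\phi(s)=\frac12+\frac1\pi\arctan s$. For these two functions the present paper proves only the lower bound $H(1,\phi)\ge5$.

\end{document}
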